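# Sharp energy growth and holomorphicity of harmonic maps between Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved that pluriharmonic maps, and harmonic maps into strongly seminegative targets, are holomorphic if their $\bar\partial$-energy grows slowly. He gave explicit rates under five radial curvature bounds. We find the optimal rates in the first three cases, and in the two negatively curved cases for pluriharmonic maps in dimension at least three. The main tools are a sharp boundary inequality involving only the Levi form, and a monotonicity formula for the integrand of Siu's Bochner identity. We also answer a question of Dong on pluriharmonicity and a question of Wan on maps of finite $\bar\partial$-energy.

## 1. Introduction

Let $M$ be a connected, complete, noncompact Kähler manifold of complex dimension $m\ge2$, and let $N$ be a Kähler manifold. Call $f:M\to N$ *admissible* if it is pluriharmonic, or if it is harmonic and $N$ has strongly seminegative curvature in the sense of Siu [S]. When $M$ has a pole, let $r$ be the distance from it, let $K_r$ be the radial curvature, and put
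$$E(r)=\int_{B_r}|\bar\partial f|^2 .$$

### Previous results

Following Takegoshi's estimates for the full energy [T], Dong [D, Theorems 4.3, 4.10, 5.1] proved monotonicity formulae for the partial energies of admissible maps. He deduced that $f$ is holomorphic if $E(r)=o(V(r))$, for an explicit $V$, under each of the following conditions [D, Theorems 5.5, 5.6].

- (i) $K_r\le0$.
- (ii) $K_r\le b^2/(1+r^2)$ with $0<b^2\le\frac14$. Put $p=\frac12(1+\sqrt{1-4b^2})<1$.
- (iii) $K_r\le c/(1+r^2)^{1+\varepsilon}$ with $0<c<2\varepsilon$.
- (iv) $K_r\le-\beta^2$ with $\beta>0$.
- (v) $K_r\le-a^2/(1+r^2)$ with $a>0$. Put $A=\frac12(1+\sqrt{1+4a^2})>1$.

Dong's rates for (i)–(iii) are in the table below. He allowed any power of $r$ in (iv), and any exponent less than $1+(2m-3)A$ in (v).

For pluriharmonic maps these results were refined by Li [L] and Zhao [Z]. In (iv) and (v), Zhao replaces the test function $r^2$ by $\cosh\beta r$ and $(1+r)^{A+1}$. These functions control weighted energies, and the table lists the rates they give for $E$ itself. I know of no better ones.

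| Case | Previous rate | Rate $V(r)$ proved here |
|---|---|---|
| (i) | $r^{2m-2}$ | $r^{2m-2}$ |
| (ii) | $r^{(2m-2)p}$ | $r^{(m-1)(1+p)}$, times $(\log r)^{m-1}$ if $b^2=\frac14$ |
| (iii) | $r^{(2m-2)(1-c/(2\varepsilon))}$ | $r^{2m-2}$ |
| (iv) | $e^{(2m-3)\beta r}$ | $e^{(2m-2)\beta r}$ |
| (v) | $r^{1+(2m-3)A}$ | $r^{(2m-2)A}$ |

### New results

**Theorem 1.** *Let $M$ have a pole. In cases (i)–(iii), let $f$ be admissible. In cases (iv) and (v), let $f$ be pluriharmonic and $m\ge3$. If*
$$\liminf_{r\to\infty}E(r)/V(r)=0,$$
*with $V$ as in the last column, then $f$ is holomorphic.*

*All five rates are optimal. In each case, for every $m\ge 2$ and all values of the parameters, there are such an $M$ and a non-holomorphic pluriharmonic map from $M$ to a complete negatively curved Riemann surface with $E=O(V)$.*

The lower bounds come from a general comparison theorem. Let $G$ be continuous on $[0,\infty)$, and let $h''=Gh$, $h(0)=0$, $h'(0)=1$. Put $H(r)=\int_0^rh$. Assume that
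$$M\text{ has a pole},\qquad K_r\le-G(r),\qquad h>0\text{ on }(0,\infty).\tag{$*$}$$

**Theorem 2.** *Assume $(*)$.*

*(a) If $f$ is pluriharmonic and $m\ge3$, then $E/h^{2m-2}$ is nondecreasing.*

*(b) If $f$ is pluriharmonic, then $E/H^{m-1}$ is nondecreasing.*

*(c) If $G\le0$ and $f$ is admissible but not pluriharmonic, then $E/H^{m-1}\to\infty$.*

*(d) If $G\ge0$ and $f$ is admissible, then $E(r)/\int_0^rh^{2m-3}$ is nondecreasing.*

For example, (a) says that $K_r\le-1$ alone makes $E/\sinh^{2m-2}r$ monotone. This is the formula of complex hyperbolic space with curvature in $[-4,-1]$, although the bound $-4$ on holomorphic sectional curvature is not assumed. The reason is the next theorem, which has no interior hypothesis on the domain.

Let $D\Subset M$ have smooth boundary, outward unit normal $\nu$, and second fundamental form $\mathrm{II}(X,Y)=\langle\nabla_X\nu,Y\rangle$. On $\mathcal H=\{\nu,J\nu\}^\perp$ the Levi form is
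$$\mathcal L(X,JX)=\mathrm{II}(X,X)+\mathrm{II}(JX,JX).$$
For $m\ge3$, let $\kappa$ be the mean of the $m-2$ smallest of its $m-1$ eigenvalues. Write $\bar\partial_bf$ for the restriction of $\bar\partial f$ to $\mathcal H$.

**Theorem 3.** *Let $m\ge3$ and let $f$ be pluriharmonic. If $\kappa>0$ on $\partial D$, then*
$$(m-1)\int_D|\bar\partial f|^2\le\int_{\partial D}\frac{|\bar\partial_bf|^2}{\kappa}.\tag{1}$$
*Consequently, let $\Phi$ be a continuous exhaustion function, smooth on $\{\Phi>t_0\}$, and let $\lambda>0$ be continuous on $[t_0,\infty)$. Suppose $\kappa\ge\lambda(t)|\nabla\Phi|$ on every regular level $\{\Phi=t\}$ with $t>t_0$. Then*
$$\exp\Big(-(m-1)\int_{t_0}^t\lambda\Big)\int_{\{\Phi<t\}}|\bar\partial f|^2$$
*is nondecreasing for $t>t_0$.*

Equality holds in (1) for $f(z)=\bar z$ on a Euclidean ball. In contrast with [D, Theorem 4.3], nothing is assumed about the complex Hessian of $\Phi$ in the complex normal direction.

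Dong also proved, on any $M$, that an admissible map is pluriharmonic if $\int^\infty dr/E'(r)=\infty$, and in particular if $E=O(r^2)$. He asked whether the order $2$ is optimal [D, Theorem 3.6, Remark 3.2].

**Theorem 4.** *(a) Assume $(*)$. If $f$ is admissible and not pluriharmonic, then for some $r_0>0$,*
$$\int_{r_0}^\infty\frac{H(r)^{m-2}}{E'(r)}\,dr<\infty .$$
*In particular, if $K_r\le0$, every admissible map with $E=O(r^{2m-2}\log r)$ is pluriharmonic.*

*(b) For every $m\ge2$ and $\delta>0$ there is a harmonic, non-pluriharmonic function with $E=O(r^{2m-2+\delta})$ on some $M$ with a pole and $K_r\le0$. On some other complete $M$ of dimension $m$ there is one with $E=O(r^{2+\delta})$. Thus Dong's order $2$ is optimal.*

Finally, Wan [Wn] asked whether every harmonic map of finite $\bar\partial$-energy from $\mathbb C^m$, $m\ge2$, to an arbitrary Kähler manifold is holomorphic. He proved this when $|df|^2|\bar\partial f|^2=O(|z|^{-4m-\delta})$ for some $\delta>0$.

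**Theorem 5.** *For every $m\ge2$ there are a complete Kähler manifold $N$ and a harmonic map $f:\mathbb C^m\to N$ with $|df|$ bounded and $|\bar\partial f|^2=m(1+|z|^2)^{-2m}$.*

So the answer to Wan's question is no, his exponent $4m$ is optimal, and "admissible" cannot be weakened to "harmonic" in Theorem 1.

Reversing the complex structure of $N$ gives the corresponding statements for $\partial f$. Combining the two versions of Theorem 1 gives Liouville theorems for the full energy.

**What remains open.** In cases (iv) and (v), if $m=2$ or $f$ is not pluriharmonic, Theorem 2(d) gives only the rate in the middle column. I do not know the optimal rate there.

## 2. Preliminaries

Write $\omega=g(J\cdot,\cdot)$, $\omega_k=\omega^k/k!$ and $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$. The eigenvalues and trace of a real $(1,1)$-form $\chi$ are those of the Hermitian form $\chi(X,JX)$. A *unitary basis* is a family $e_1,\dots,e_m$ such that the vectors $e_j,Je_j$ are orthonormal.

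A real $(m-1,m-1)$-form $\Theta$ determines a symmetric endomorphism $\widehat\Theta$, commuting with $J$, by
$$X^\flat\wedge(JY)^\flat\wedge\Theta=\langle\widehat\Theta X,Y\rangle\,\omega_m .$$
For a unit vector $X$, the number $\langle\widehat\Theta X,X\rangle$ is the value of $\Theta$ on the complex hyperplane $\{X,JX\}^\perp$. If $d\Theta=0$ and $\omega=d\eta$, Stokes' theorem gives
$$\int_D\omega\wedge\Theta=\int_{\partial D}\eta\wedge\Theta\le\int_{\partial D}|\eta|\,|\widehat\Theta\nu|.\tag{2}$$

### The energy form

Regard $\alpha=\bar\partial f$ as a $(0,1)$-form with values in $f^*T^{1,0}N$. Let $D'+D''$ be the exterior covariant derivative, and let $\{\cdot,\cdot\}$ combine the wedge product with the Hermitian metric. Then $D''\alpha=0$.

Put $F=D'\alpha$, with components $F_{jk}=(f^\mu_{j\bar k})_\mu$ in unitary frames. The map is harmonic exactly when $\sum_jF_{jj}=0$, and pluriharmonic exactly when $F=0$. Set
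$$T=-i\{\alpha,\alpha\}\ge0,\qquad\tau=\operatorname{tr}T=|\bar\partial f|^2 .$$
Since $T$ is real and $\bar\partial T=i\{\alpha,F\}$, the form $T$ is closed when $f$ is pluriharmonic.

The endomorphism $S$ associated with $T\wedge\omega_{m-2}$ is Dong's stress-energy tensor. It satisfies $\langle SX,X\rangle=\tau|X|^2-T(X,JX)$. Hence
$$0\le S\le\tau\,\mathrm{Id},\qquad\operatorname{tr}_{\mathbb R}S=(2m-2)\tau,\qquad dd^cu\wedge T\wedge\omega_{m-2}=\langle S,\nabla^2u\rangle\,\omega_m.\tag{3}$$

We use Siu's $\partial\bar\partial$-Bochner identity [S]:
$$\Omega:=dd^cT=-2\{F,F\}+2\{\alpha,(f^*R^N)^{1,1}\wedge\alpha\}.$$
For $j\ne k$, put $\Omega_{jk}=\Omega(e_j,Je_j,e_k,Je_k)$. The identity gives
$$\Omega_{jk}=2|F_{jk}|^2+2|F_{kj}|^2-4\operatorname{Re}\langle F_{jj},F_{kk}\rangle+R_{jk}.\tag{4}$$
Here $R_{jk}$ is $-2$ times the Hermitian form of the curvature operator of $N$ evaluated on $f_j\wedge f_k$, where $f_j=df(e_j-iJe_j)/\sqrt2$. Strong seminegativity gives $R_{jk}\ge0$.

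Define $Q$ by $\Omega\wedge\omega_{m-2}=Q\,\omega_m$, and put $\gamma=\operatorname{div}S$. For harmonic $f$ we have
$$Q=\sum_{j<k}\Omega_{jk}=2\sum_{j,k}|F_{jk}|^2+\sum_{j<k}R_{jk}.\tag{5}$$
By [D, Lemmas 1.1 and 2.1, (3.21), (3.24)], we also have
$$\gamma(e_1)=\sqrt2\operatorname{Re}\sum_{k,\mu}f^\mu_{1\bar k}\overline{f^\mu_{\bar k}},\qquad\operatorname{div}\gamma=Q.\tag{6}$$
Thus $Q\ge0$ for admissible maps, and $Q\equiv0$ exactly for the pluriharmonic ones.

### Comparison

Under $(*)$, the Hessian comparison theorem [GW] gives
$$\nabla^2r\ge\frac{h'}h\,(g-dr\otimes dr).\tag{7}$$
We also use the radial primitive of $\omega$, as in Gromov's work on Kähler hyperbolicity [G].

**Lemma 6.** *Under $(*)$ there is a smooth $1$-form $\eta$ with $d\eta=\omega$ and $|\eta|\le H(r)/h(r)$.*

*Proof.* Take the primitive given by the Poincaré lemma in normal coordinates. It vanishes on $\nabla r$. If $Y$ is a normal Jacobi field along a radial geodesic with $Y(0)=0$, then
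$$\eta(Y(r))=\int_0^r\omega(\nabla r,Y(s))\,ds .$$
Since $\langle Y',Y\rangle=\nabla^2r(Y,Y)$, (7) shows that $|Y|/h$ is nondecreasing. So $|Y(s)|\le h(s)|Y(r)|/h(r)$ for $s\le r$, and the bound follows. ∎

## 3. The boundary inequality

The proof is of Reilly type. Martino–Montanari [MM] and Wang [Wg] used complex Reilly formulae to bound volume in terms of Levi curvature. Here we replace the Laplacian by the operator $\langle S,\nabla^2\cdot\rangle$ built from the map. The pointwise inequality we need is a case of Alexandrov's inequality for mixed discriminants.

**Lemma 7.** *Let $m\ge3$, and let $T>0$ and $\chi$ be real $(1,1)$-forms at a point. If $\chi\wedge T\wedge\omega^{m-2}=0$, then $\chi^2\wedge T\wedge\omega^{m-3}\le0$.*

*Proof.* Diagonalize $\chi$, with eigenvalues $x_j$. Let $t_j>0$ be the diagonal entries of $T$ in the same basis. Then
$$\frac{(\chi+y\omega)^{m-1}\wedge T}{(m-1)!\,\omega_m}=\sum_jt_j\prod_{k\ne j}(y+x_k).$$
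This polynomial in $y$ has degree $m-1$ and positive leading coefficient. If the $x_j$ are distinct, its values at the ordered points $-x_j$ alternate in sign, so all its roots $y_i$ are real. By continuity they are real in general.

The hypothesis says that $\sum y_i=0$. Hence $\sum_{i<j}y_iy_j=-\frac12\sum y_i^2\le0$. So the coefficient of $y^{m-3}$ is nonpositive, which is the claim. ∎

**Proof of Theorem 3.** We prove, for every smooth closed $(1,1)$-form $T\ge0$ on $\overline D$, that
$$(m-1)\int_D\operatorname{tr}T\le\int_{\partial D}\frac{\tau_b}\kappa,\qquad\text{where }\tau_b=\operatorname{tr}(T|_{\mathcal H}).$$
Replacing $T$ by $T+\epsilon\omega$ and letting $\epsilon\to0$, we may assume $T>0$.

Then $S>0$ on $\overline D$. By (3), the Dirichlet problem
$$dd^cu\wedge T\wedge\omega^{m-2}=T\wedge\omega^{m-1},\qquad u|_{\partial D}=0,$$
is linear and uniformly elliptic, with no zeroth-order term. It has a solution $u\in C^\infty(\overline D)$.

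Lemma 7 applies to $\chi=\omega-dd^cu$. Since $\omega^2-\chi^2=dd^cu\wedge(2\omega-dd^cu)$ and $dT=0$, we get
$$\int_DT\wedge\omega^{m-1}\le\int_D(\omega^2-\chi^2)\wedge T\wedge\omega^{m-3}=\int_{\partial D}d^cu\wedge(2\omega-dd^cu)\wedge T\wedge\omega^{m-3}.\tag{8}$$

Put $\phi=\partial_\nu u$ and $\theta=(J\nu)^\flat$. Because $u$ vanishes on $\partial D$, we have there $d^cu=\phi\theta$ and $dd^cu|_{\mathcal H}=\phi\mathcal L$. After wedging with $\theta$, only the restrictions of the other forms to $\mathcal H$ contribute.

Diagonalize $T|_{\mathcal H}$, with eigenvalues $t_1,\dots,t_{m-1}$. On $\partial D$,
$$\theta\wedge T\wedge\omega^{m-2}=(m-2)!\,\tau_b\,dA,$$
$$\theta\wedge\mathcal L\wedge T\wedge\omega^{m-3}=(m-3)!\sum_jt_j\sum_{k\ne j}\mathcal L(e_k,Je_k)\,dA\ge(m-2)!\,\kappa\tau_b\,dA .$$
The last inequality holds because the trace of $\mathcal L$ on any complex $(m-2)$-plane is at least $(m-2)\kappa$. Dividing (8) by $(m-2)!$ gives
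$$(m-1)\int_D\operatorname{tr}T\le\int_{\partial D}(2\phi-\kappa\phi^2)\tau_b\le\int_{\partial D}\frac{\tau_b}\kappa .$$
This proves (1).

Now let $E_\Phi(t)=\int_{\{\Phi<t\}}\tau$. At a regular value $t>t_0$, (1) and the coarea formula give
$$(m-1)\lambda(t)E_\Phi(t)\le\int_{\{\Phi=t\}}\frac{\tau}{|\nabla\Phi|}=E_\Phi'(t).$$
Almost every value is regular. If $t_1<t_2$ and $E_\Phi(t_1)>0$, then $\log E_\Phi$ is nondecreasing on $[t_1,t_2]$, so its increment is at least the integral of its derivative. That integral is at least $(m-1)\int_{t_1}^{t_2}\lambda$, as required. If $E_\Phi(t_1)=0$ there is nothing to prove. ∎

## 4. Monotonicity for Siu's integrand

**Proof of Theorem 4(a).** Here $f$ is harmonic and $R_{jk}\ge0$. Put $\Theta=\Omega\wedge\omega_{m-3}$, with $\Theta=0$ if $m=2$. This form is closed, and $\omega\wedge\Theta=(m-2)Q\,\omega_m$. It need not be positive, but we can bound its norm.

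Let $P=Q\,\mathrm{Id}-\widehat\Theta$. In any unitary basis, (4) and $\sum F_{jj}=0$ give
$$\langle Pe_1,e_1\rangle=\sum_{k>1}\Omega_{1k}=4|F_{11}|^2+\sum_{k>1}\big(2|F_{1k}|^2+2|F_{k1}|^2+R_{1k}\big).\tag{9}$$
The trace condition also gives $|F_{11}|^2\le\frac{m-1}m\sum_j|F_{jj}|^2$. Comparing (9) with (5), we find
$$0\le P\le\Big(2-\frac2m\Big)Q\,\mathrm{Id}.$$

Let $\nu=\nabla r$ and $P_\nu=\langle P\nu,\nu\rangle$. Then $|P\nu|^2\le(2-\frac2m)QP_\nu$, so
$$|\widehat\Theta\nu|^2=Q^2-2QP_\nu+|P\nu|^2\le Q^2-\frac2mQP_\nu\le\Big(Q-\frac{P_\nu}m\Big)^2 .$$
Note that $Q-P_\nu/m\ge0$. Put $q(r)=\int_{B_r}Q$. By (2) and Lemma 6,
$$(m-2)q\le\frac Hh\Big(q'-\frac1m\int_{\partial B_r}P_\nu\Big).$$
For $\bar q=q/H^{m-2}$ this is the monotonicity formula
$$mH^{m-2}\,\bar q\,'\ge\int_{\partial B_r}P_\nu\ge0.\tag{10}$$

We finish with a differential inequality, as in [D, Theorem 3.6]. By (6) and (9), with $e_1=\nu$,
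$$\gamma(\nu)^2\le2\tau\sum_k|F_{1k}|^2\le\tau P_\nu .$$
Since $q=\int_{\partial B_r}\gamma(\nu)$, the Cauchy–Schwarz inequality and (10) give $q^2\le mE'H^{m-2}\bar q\,'$.

As $f$ is not pluriharmonic, $q(r_0)>0$ for some $r_0$. For $r\ge r_0$ it follows that $E'>0$ and $H^{m-2}/E'\le m\,\bar q\,'/\bar q^{\,2}$. Therefore
$$\int_{r_0}^\infty\frac{H^{m-2}}{E'}\le\frac m{\bar q(r_0)}<\infty.\tag{11}$$

Another use of Cauchy–Schwarz gives, for $r\ge r_0$,
$$\frac{r^2H(r)^{m-2}}{E(2r)}\le\int_r^{2r}\frac{H^{m-2}}{E'}.\tag{12}$$
If $K_r\le0$, take $H=r^2/2$. If also $E=O(r^{2m-2}\log r)$, the left side of (12) at $r=2^j$ is at least a constant times $1/j$. Summing over $j$ contradicts (11). ∎

## 5. The lower bounds

**Proof of Theorem 2.**

(a) We must show $E'\ge(2m-2)(h'/h)E$. This is trivial where $h'\le0$. Elsewhere (7) gives $\kappa\ge2h'/h>0$ on $\partial B_r$, and (1) applies.

(b) Apply (2) and Lemma 6 to the closed form $T\wedge\omega_{m-2}$. Since $|S\nu|\le\tau$, we get $(m-1)E\le(H/h)E'$.

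(c) The function $h$ is concave, so $H(2r)\le4H(r)\le2r^2$. Hence $H(2r)^{m-1}\le Cr^2H(r)^{m-2}$. By (11), the right side of (12) tends to zero. So $H(2r)^{m-1}/E(2r)\to0$.

(d) This part uses the stress-energy method of [D]. Put $n=2m-2$ and $I(r)=\int_{\partial B_r}\langle S\nu,\nu\rangle$, so that $0\le I\le E'$. Apply the divergence theorem to $S\nabla r$ on annuli, and use (3), (6), (7) and $Q\geq0$:
$$I'=\int_{\partial B_r}\langle S,\nabla^2r\rangle+\int_{B_r}Q\ge\frac{h'}h(nE'-I).$$
Let $\mu=h^{1-n}\int_0^rh^{n-1}$. Then $\mu'=1-(n-1)\mu h'/h$. Since $h'$ is nondecreasing, $h^n\le nh'\int_0^rh^{n-1}$, that is, $n\mu h'/h\ge1$. Thus
$$(\mu I)'\ge I+n\mu\frac{h'}h(E'-I)\ge E'.$$
Integrating from $0$ gives $E\le\mu I\le\mu E'$, which is the claim. ∎

**Proof of the first assertion of Theorem 1.** Take $-G$ to be the given curvature bound. We determine the growth of $h$ in each case.

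- In (i), $h=r$. In (iv), $h=\beta^{-1}\sinh\beta r$.
- In (iii), as long as $h>0$ we have $h\le r$, and so $h'\ge1-\int_0^\infty cs(1+s^2)^{-1-\varepsilon}ds=1-c/(2\varepsilon)>0$. Hence $h>0$ throughout and $h\asymp r$.
- In (v), infinity is a regular singular point of the equation, with solutions asymptotic to $r^A$ and $r^{1-A}$. Since $h\ge r$, we get $h\asymp r^A$.
- In (ii), the corresponding solutions are asymptotic to $r^p$ and $r^{1-p}$, or to $r^{1/2}\log r$ and $r^{1/2}$ if $p=\frac12$. The function $W=r^{2p}(h/r^p)'$ satisfies $W(0)=0$ and
$$W'=b^2hr^p\big(r^{-2}-(1+r^2)^{-1}\big).$$
So $h$ stays positive, $h/r^p$ increases, and $W\ge W(1)>0$ for $r\ge1$. Hence $h\asymp r^p$ if $p>\frac12$, and $h\asymp r^{1/2}\log r$ if $p=\frac12$.

Thus $V\asymp H^{m-1}$ in (i)–(iii), and $V\asymp h^{2m-2}$ in (iv) and (v). If $f$ is not holomorphic, then $E(r)>0$ for large $r$, and Theorem 2(a)–(c) gives $\liminf E/V>0$. ∎

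## 6. Sharpness

### Model domains

Let $k$ be a smooth odd function with $k'(0)=1$ and $k>0$ on $(0,\infty)$. Define positive functions $\ell$ and $\rho$ on $(0,\infty)$ by
$$\ell^2=2\int_0^rk,\qquad\frac{\rho'}\rho=\frac1k,\qquad\lim_{r\to0}\frac{\rho(r)}r=1 .$$
On $M_k=\{z\in\mathbb C^m:|z|<\rho(\infty)\}$, define $r$ by $|z|=\rho(r)$. Put
$$\vartheta=d^c\log|z|,\qquad\eta=\tfrac12\ell^2\vartheta=(\ell/\rho)^2\cdot\tfrac14d^c|z|^2 .$$
The function $(\ell/\rho)^2$ is a smooth function of $|z|^2$, equal to $1$ at the origin. So $\omega=d\eta$ is a smooth Kähler form. Its metric is
$$dr^2+k^2\vartheta^2+\ell^2g_{FS},$$
where $g_{FS}$ is the quotient metric of the unit sphere on $\mathbb{CP}^{m-1}$. This metric is complete and has a pole at $0$. Its radial curvature operator has eigenvalues $-k''/k$ and $-\ell''/\ell$.

In each case we choose a model that satisfies the curvature bound and has $\ell^{2m-2}\asymp V$.

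*Cases (i) and (iii).* Take $k=r$, which gives $\mathbb C^m$.

*Cases (iv) and (v).* Take $k=hh'$, so that $\ell=h$ and $\ell''/\ell=G$. Since $h/h'\le r$ and $G'\ge-2G/r$,
$$k''/k=4G+G'h/h'\ge2G\ge G .$$

*Case (ii).* Take $k=h$, so that $k''/k=G$ and $\ell^2=2H$. The inequality $\ell''/\ell\ge G$ is equivalent to
$$Z:=2Hh'-h^2-4GH^2\ge0 .$$
We have $Z(0)=0$ and $Z'=6|G|Hh-4G'H^2$. Here $G'\le2|G|/r$. Also $H\le\frac23rh$, because $h/r^{1/2}$ increases. Hence $Z'\ge(6-\frac{16}3)|G|Hh\ge0$.

### Proof of optimality in Theorem 1

We use the classical normal form of a harmonic diffeomorphism with constant Hopf differential. Let $w=1+x^2+y^2$ and
$$\Sigma=(\mathbb R^2,\ \cosh^2w\,dx^2+\sinh^2w\,dy^2),$$
with the standard orientation. This surface is complete, and its curvature is $-\Delta w/(\sinh w\cosh w)<0$.

The identity map $\mathbb C\to\Sigma$ is harmonic. Indeed, the Christoffel symbols satisfy $\Gamma^j_{xx}+\Gamma^j_{yy}=0$, because $\cosh^2w-\sinh^2w$ is constant. The $\bar\partial$-energy density of this map is $\frac14(\cosh w-\sinh w)^2=\frac14e^{-2w}$.

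Compose it with the holomorphic function $z_1$ on $M_k$. The resulting map $f$ is pluriharmonic and not holomorphic, and
$$T=\tfrac14e^{-2w(z_1)}dx_1\wedge dy_1 .$$
Let $\omega_{\rm euc}=\frac14dd^c|z|^2$. The factor $\ell/\rho$ is constant on $\partial B_r$, so two applications of Stokes' theorem give
$$E(r)=\Big(\frac\ell\rho\Big)^{2m-2}\int_{|z|<\rho}\frac{T\wedge\omega_{\rm euc}^{m-1}}{(m-1)!}\le C\ell^{2m-2}\int_{\mathbb C}e^{-2w}=O(V).\qquad∎$$

### Proof of Theorem 4(b)

Choose $k$ convex on $[0,\infty)$, with $k=r$ near $0$ and $k'=L$ for large $r$, where $L>\max(1,8/\delta)$. The function $2k'\int_0^rk-k^2$ vanishes at $0$ and has derivative $2k''\int_0^rk\ge0$. So $\ell''\ge0$, and $K_r\le0$ on $M_k$.

The function $Y=(|z_1|^2-|z_2|^2)/|z|^2$ satisfies $\Delta_{FS}Y=-4mY$. Put $v=k\ell^{2m-2}$, and let $\varphi$ solve
$$(v\varphi')'=4mv\ell^{-2}\varphi,\qquad\varphi=r^2\text{ near }0 .$$
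Then $\varphi$ is positive and increasing for $r>0$, and $f=\varphi(r)Y$ is harmonic. It is not pluriharmonic, since it equals $|z_1|^2-|z_2|^2$ near $0$.

Moreover,
$$(v\varphi'/\varphi)'\le4mk\ell^{2m-4}=\frac{2m}{m-1}(\ell^{2m-2})'.$$
Hence $\varphi'/\varphi\le4/k$, and so $\varphi=O(r^{4/L})$. Since $\ell=O(r)$, Green's formula gives
$$\int_{B_r}|df|^2=Cv\varphi\varphi'\le4C\ell^{2m-2}\varphi^2=O(r^{2m-2+8/L}).$$

For the second assertion, take this example in dimension $2$ and pull it back to the product with a compact flat complex torus of dimension $m-2$. ∎

## 7. Proof of Theorem 5

On $\mathbb C^m\times\mathbb C^m$, with coordinates $(z,w)$, put
$$s=|z|^2,\qquad\zeta=w-\bar z,\qquad z\cdot\zeta=\sum_jz_j\zeta_j .$$
The map will be $f(z)=(z,\bar z)$, with image $\Gamma=\{\zeta=0\}$. We construct a complete Kähler form $\frac i2\partial\bar\partial K$ on a neighbourhood $N$ of $\Gamma$.

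**Step 1: the harmonic map equation.** The Christoffel symbols of the metric are $K^{A\bar D}K_{BC\bar D}$. So $f$ is harmonic exactly when
$$\bar\partial(\square K)=0\ \text{ at all points of }\Gamma,\qquad\text{where }\square=\sum_j\partial_{z_j}\partial_{w_j}.\tag{13}$$
Adding a function of $z$ alone to $K$ does not affect (13).

In the non-holomorphic coordinates $(z,\zeta)$, the operator $\square$ becomes $\sum_j(\partial_{z_j}-\partial_{\bar\zeta_j})\partial_{\zeta_j}$. The components of $\bar\partial$ become $\partial_{\bar z_j}-\partial_{\zeta_j}$ and $\partial_{\bar\zeta_j}$.

Let
$$\lambda(s)=(1+s)^{-2m},\qquad\psi(s)=-\frac{m-1}2\int_0^1t^m\lambda'(ts)\,dt .$$
Then $2\big(s\psi'+(m+1)\psi\big)=-(m-1)\lambda'$, and $\psi^{(i)}(s)=O((1+s)^{-m-1-i})$ for all $i\ge0$. Set
$$K_0=\lambda|\zeta|^2+2\psi\operatorname{Re}\big[(z\cdot\zeta)^2\big]+\lambda'\operatorname{Re}\sum_jz_j\zeta_j^2\bar\zeta_j .$$
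Modulo $O(|\zeta|^2)$, the operator $\square$ sends these three terms to
$$-m\lambda+\lambda'\,\overline{z\cdot\zeta},\qquad-(m-1)\lambda'\,z\cdot\zeta,\qquad-\lambda'\big(z\cdot\zeta+\overline{z\cdot\zeta}\big).$$
Therefore
$$\square K_0=-m(\lambda+\lambda'\,z\cdot\zeta)+O(|\zeta|^2).$$
Both $\partial_{\bar z_j}-\partial_{\zeta_j}$ and $\partial_{\bar\zeta_j}$ annihilate this at $\zeta=0$. So $K_0$ satisfies (13).

**Step 2: positivity.** At a point of $\Gamma$, the complex Hessian of $K_0$ in the direction $(dz,dw)=(X,W)$ is
$$\lambda(|X|^2+|W|^2)-4\psi\operatorname{Re}\big[(z\cdot W)(z\cdot\bar X)\big].\tag{14}$$
We have $s|\psi|\le C\lambda^{1/2}$. So for a large constant $C_1$, the complex Hessian of $K_1=K_0+C_1s$ is at least $|X|^2+\frac\lambda2|W|^2$ on $\Gamma$.

As a polynomial in $\zeta,\bar\zeta$, the function $K_0$ has coefficients that are bounded in $z$, together with their derivatives. So for $|\zeta|\le1$ its complex Hessian differs from (14) by $O(|\zeta|)$, uniformly in $z$. For small $\delta>0$, it follows that $K_1$ is strictly plurisubharmonic on
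$$N=\{\varrho<0\},\qquad\varrho=|\zeta|^2-\delta e^{-s}.$$
The complex Hessian of $|\zeta|^2$ is $|X|^2+|W|^2$, and that of $e^{-s}$ is bounded. So $\varrho$ is also plurisubharmonic when $\delta$ is small.

**Step 3: completeness.** The function $U=-\log(-\varrho)$ satisfies $i\partial\bar\partial U\ge i\partial U\wedge\bar\partial U$ on $N$. On $\Gamma$ it equals $s-\log\delta$.

Let $\Xi$ be a regularized maximum of $U$ and $s-\log\delta+2$. It is smooth and plurisubharmonic, and it equals the maximum wherever the two functions differ by at least $1$. Put
$$K=K_1+s+\Xi .$$
Along a curve of finite length, $z$ is bounded, because of the term $s$. Where $z$ is bounded and $U$ is large, we have $\Xi=U$, so $|dU|$ is bounded there. Hence $U$ is bounded along the curve, which therefore stays in a compact subset of $N$. The metric is complete.

Near $\Gamma$ we have $K=K_0+(C_1+2)s+\text{const}$. So $f$ is harmonic by Step 1. By (14),
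$$|\bar\partial f|^2=\sum_jK_{w_j\bar w_j}=m\lambda,\qquad|\partial f|^2=\sum_jK_{z_j\bar z_j}=m(C_1+2+\lambda).\qquad∎$$
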